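# Long-range doublon transfer in a disordered dimer chain protected by η-pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** A doublon can be sent between the ends of a dimer chain through edge states, almost without visiting the sites in between. The time required grows exponentially with the length $N$, and disorder in the hoppings detunes the edge states. Here we remove both limitations by using Yang's η-pair, whose energy and wave function do not depend on the hoppings. We first show that a static device, made of two weak links and a gate at each end, transfers a doublon through every chain with hoppings in a given range, in a time of order $N^2$. The error and the occupation of the intermediate sites are as small as desired, and neither the settings nor the readout time depend on the hoppings. We then show that for independent random hoppings the time falls to $N^{3/2}$. Both results are proved for the full Hubbard Hamiltonian, whenever the interaction exceeds four times the largest hopping. Finally we show that, in the strong-coupling doublon model, no protocol acting at the ends can improve the exponents $2$ and $3/2$, even with full knowledge of the disorder.

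---

Optical lattices and quantum dot arrays make it possible to use a passive chain as a wire between two quantum registers [1]. If the registers are weakly coupled to a clean chain, the transfer time can be linear in its length [2,3], and detuning them keeps the chain nearly empty [4]. Disorder is a serious obstacle, because the mode that carries the particle must have a localization length comparable to the chain [3]. Unknown couplings can be handled with two chains and repeated measurements [5], and topological edge states offer another kind of protection.

Bello, Creffield and Platero [6] extended edge-state transfer to doublons, the repulsively bound pairs observed in cold atoms [7]. Using a strong-coupling description of the dimer, or Su-Schrieffer-Heeger (SSH), chain, they showed that gates, ac fields, or both make a doublon oscillate directly between the ends. As they noted, the transfer time is exponential in the length. There is also a second difficulty. The effective chemical potential of a doublon depends on the adjacent hoppings, so hopping disorder breaks the chiral symmetry that protects its edge states.

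Later work has addressed speed and disorder with additional resources. Domain walls built into the chain remove the exponential scaling for single particles [8]. Time-dependent complex hoppings along the chain accelerate the transfer of interacting bosons [9]. In a bond-disordered SSH channel, high fidelity can be restored by calibrating the end couplings for each sample [10]. We know of no earlier static scheme that is proved to work in polynomial time, at fixed disorder strength, without engineering or measuring the interior.

In this work we construct such a scheme for doublons. It rests on the η-pairing symmetry of the Hubbard model [11], which survives arbitrary hopping disorder. Two earlier ideas are close to ours. One is the antiferromagnetic spin bus, whose channel is also fixed by a continuous symmetry [12]. The other is the harmonic chain with random masses, in which about $\sqrt N$ low modes escape localization [13–15]. We first reduce the Hubbard problem exactly to a network of conductances. We then obtain transfer for arbitrary hoppings, and faster transfer for random ones. Finally we show that both powers of $N$ are optimal at strong coupling.

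## Results

### Doublon dynamics

We consider a connected bipartite network of $N$ sites and diameter at most $\ell$, with hoppings $J_e\in[J_-,1]$, $J_->0$. We set $\hbar=1$. The main example is a chain, with any dimerization and any number of sites, for which $\ell=N-1$.

Two distinct sites serve as ports; in a chain they are the ends. Each port is joined by a hopping $g'$ to a buffer site, and each buffer by a hopping $g$ to a terminal, $A$ or $B$. The $L=N+2$ sites other than the terminals are called *interior*. The Hamiltonian is

$$
H=-\sum_{e=\langle xy\rangle,\sigma}J_e\,(c^\dagger_{x\sigma}c_{y\sigma}+\mathrm{H.c.})+U\sum_x n_{x\uparrow}n_{x\downarrow}+V(n_A+n_B), \tag{1}
$$

where the first sum includes the four new bonds. We assume $U>2z$, where $z$ is the largest coordination number. For a chain this is $U>4$.

We study two fermions in a singlet. A doublon on site $x$ is denoted by $|x\rangle=(-1)^xc^\dagger_{x\uparrow}c^\dagger_{x\downarrow}|0\rangle$, where $(-1)^x$ is the sublattice sign. For amplitudes $f_x$, let $(\nabla f)_e$ be the difference of $f$ across bond $e$. For $V=0$, the second-order Hamiltonian of Ref. [6] then reads

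$$
H_{\rm eff}=U+\nabla^T\kappa\nabla,\qquad \kappa_e=2J_e^2/U . \tag{2}
$$

The chemical potential that spoils the chiral symmetry thus makes $H_{\rm eff}-U$ the Laplacian of a network with conductances $\kappa_e$.

This structure is exact. Let $\Pi$ project $f$ on the interior sites. For $E=U+\delta>2z$, there is a map $\Lambda$ that dresses $f$ with unbound components, and a positive matrix $M$ on the bonds, such that (see Methods)

$$
(H-E)\,\Lambda f=\big[\nabla^TM\nabla-\delta+2V(1-\Pi)\big]f . \tag{3}
$$

For $V=0$, a constant $f$ gives an eigenstate of energy $U$ for any hoppings. This is Yang's η-pair [11].

We parametrize the device by a detuning $\delta$, a terminal conductance $\gamma$, and an error $\varepsilon$:

$$
V=\frac{\delta-\gamma}{2},\qquad g^2=\frac{\gamma\,(E-V)}{2},\qquad g'^2=\frac{\varepsilon}{\sqrt L}. \tag{4}
$$

Constants $c,C>0$, and those implied by $O(\cdot)$, depend only on $U$, $J_-$ and $z$ unless stated otherwise. We take $\varepsilon$ smaller than a constant of the same kind. Our aim is to prove that

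$$
\Big\|e^{-iHt}|A\rangle-e^{-iE't}\big(\cos\Omega t\,|A\rangle+i\sin\Omega t\,|B\rangle\big)\Big\|\le C\sqrt\varepsilon,
\qquad 0\le t\le T=\frac{\pi}{2\Omega}. \tag{5}
$$

Equation (5) implies that the doublon reaches $B$ with probability $1-O(\varepsilon)$. It also implies that, at every instant of the transfer, the probability of finding either fermion in the interior is $O(\varepsilon)$.

### η-pair transfer

For arbitrary hoppings we place the terminal levels just below the η-pair, and choose

$$
\rho=\ell+\frac{\sqrt L}{\varepsilon},\qquad \delta=-\frac{\sqrt\varepsilon}{L\rho},\qquad \gamma=|\delta|\sqrt{\varepsilon L}. \tag{6}
$$

**Result 1.** *With the settings (4) and (6), Eq. (5) holds for every choice of the hoppings in $[J_-,1]$, with $\Omega=\varepsilon|\delta|$ and $E'=E-\Omega$. The transfer time is*

$$
T=\frac{\pi}{2}\,\frac{L}{\varepsilon^{3/2}}\Big(\ell+\frac{\sqrt L}{\varepsilon}\Big). \tag{7}
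$$

At fixed error this is $O(N^2)$ for a chain and $O(N^{3/2})$ for a square array. The hoppings appear nowhere in Eqs. (4), (6) and (7). A single device, read out at a single time, therefore works for all samples. Since $E'$ is known and the vacuum is stationary, it also transfers any superposition of an empty and a doubly occupied terminal, up to a known relative phase.

The mechanism can be understood as follows. Each terminal couples to the η-pair with strength $\gamma/\sqrt L$. Virtual occupation of that state couples $A$ to $B$ with strength $\gamma^2/(|\delta|L)=\Omega$, which contains no trace of the disorder.

The buffers are needed because each terminal level is also shifted by about $\gamma\gg\Omega$. Without them, this shift would depend on the unknown hoppings near the port and would detune $A$ from $B$. With them, the unknown part is only $O(\gamma g'^2)=O(\sqrt\varepsilon\,\Omega)$.

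### Long-wavelength transfer

A typical chain is much better than the worst one. Suppose that its hoppings are independent, with a distribution in $[J_-,1]$ that depends only on the parity of the bond. This describes a dimer chain with disorder of any strength within that range.

Long waves then see only a mean resistance per bond, $\bar r(E)$, defined in Methods. For $L\ge40\,\varepsilon^{-3}$ we can choose a wave number $k$ with

$$
\frac{\varepsilon^{3/2}}{\sqrt L}\le k\le\frac{2\varepsilon^{3/2}}{\sqrt L},\qquad kL\equiv\frac{3\pi}{2}\pmod{2\pi}.
$$

We place the terminal levels inside the doublon band, between two standing waves, by setting

$$
\delta\,\bar r(U+\delta)=2-2\cos k,\qquad \gamma=k\sqrt{\varepsilon/L}. \tag{8}
$$

**Result 2.** *With the settings (4) and (8), Eq. (5) holds with probability at least $1-C\varepsilon^2$ over the hoppings, with $\Omega=\gamma^2\sin k/\delta$ and $E'=E$. The transfer time satisfies*

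$$
T\le C\,N^{3/2}\,\varepsilon^{-5/2}. \tag{9}
$$

The settings now depend on the distribution of the hoppings, but still not on the sample.

### Limits on the transfer time

To see whether a better protocol could be faster, we consider the strong-coupling model (2) on a chain, with $\kappa_b\in[\kappa_-,\kappa_+]$ and $0<\kappa_-<\kappa_+$. We allow any number of auxiliary sites at each end, and add two arbitrary Hamiltonians. The first, $H_A(t)$, acts on sites $1,2$ and the left auxiliary sites. The second, $H_B(t)$, acts on sites $N-1,N$ and the right auxiliary sites. Their norms are bounded independently of $N$, and they may depend on all the $\kappa_b$.

The doublon starts on site $1$ or the left auxiliary sites. At time $T$ it must be on site $N$ or the right auxiliary sites with probability at least $1/2$.

**Result 3.** *(a) For every $\beta<1$ and all large $N$, there is a chain for which every such protocol needs $T\ge cN^{1+\beta}$.*

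*(b) Let the $1/\kappa_b$ be independent and identically distributed, with a smooth density. For every $\beta<1/2$, with probability tending to one, every such protocol needs $T\ge cN^{1+\beta}$.*

Here $c$ depends on $\beta$, $\kappa_\pm$, the distribution and the bound on the controls.

Results 1 and 2 also hold in the model (2). The proofs are the same, with $\Lambda=1$ and $M=\mathrm{diag}(\kappa_e)$, and with conductance $\gamma$ on the terminal bonds. In that model the optimal time is therefore $N^{2+o(1)}$ for the worst chain and $N^{3/2+o(1)}$ for a random chain as in (b).

## Discussion

We have shown that direct doublon transfer does not require an exponentially long time, an ac field, or knowledge of the hoppings. Compared with the edge-state schemes of Ref. [6], the time is polynomial, the error is controlled in the full Hubbard model, and the protection against hopping disorder includes the readout time and the phase. Compared with Refs. [8–10], the interior is neither engineered, driven nor calibrated. For clean chains the known linear-time schemes [2,3] remain faster. Result 3(b) shows that, at strong coupling, no protocol acting at the ends can keep this scaling in the presence of such disorder.

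The protection does not cover perturbations that break the η-pairing symmetry, such as random site energies or a nonuniform $U$. The proof of Eq. (5) does tolerate interior potentials of size $\Omega$ and gate errors of size $\sqrt\varepsilon\,\Omega$, since each adds only $O(\sqrt\varepsilon\,\Omega)$ to Eq. (15) below. These tolerances are polynomially small in $N$. The interior occupation is small at each instant, but its time integral need not be, so losses must be weak on the scale $1/(\varepsilon T)$.

We have not optimized the constants or the powers of $\varepsilon$. The lower bounds are proved only for the model (2), and they do not apply to fields that act on the whole chain.

Our proposal needs only tunable barriers and a gate at each end, which are available in quantum dot arrays and in optical lattices with single-site control. Since singlet wave functions are symmetric, the results apply unchanged to two bosons with an on-site repulsion.

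## Methods

### Exact effective Hamiltonian

We use Feshbach's projection method [16]. Singlets have the form $\sum\Psi_{xy}c^\dagger_{x\uparrow}c^\dagger_{y\downarrow}|0\rangle$ with $\Psi$ symmetric. Let $Q$ project on states without double occupancy, and put $H_Q=QHQ$. For small $\varepsilon$, our settings give $g,g',|V|\le1$ and $E-2z\ge c$. The one-particle Hamiltonian then has absolute row sums at most $z$, so $\|H_Q\|\le2z$.

Orient each bond $e$ from $x$ to $y$, so that $(\nabla f)_e=f_y-f_x$. Let $|s_e\rangle$ be the state with $\Psi_{xy}=\Psi_{yx}=(-1)^x/\sqrt2$. Identifying $f$ with $\sum f_x|x\rangle$, we have

$$
QHf=\sqrt2\sum_eJ_e(\nabla f)_e|s_e\rangle .
$$

With $J=\mathrm{diag}(J_e)$, define

$$
\Lambda f=f+(E-H_Q)^{-1}QHf,\qquad G_{ee'}=\langle s_e|(E-H_Q)^{-1}|s_{e'}\rangle,\qquad M=2JGJ .
$$

The $Q$ component of $(H-E)\Lambda f$ vanishes, and the other component is Eq. (3). Since $0<(E-H_Q)^{-1}\le(E-2z)^{-1}$, we also have

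$$
\|\Lambda f-f\|^2\le\frac{\langle\nabla f,M\nabla f\rangle}{E-2z}. \tag{10}
$$

We will need the resistance matrix $R=M^{-1}$, which satisfies $R\ge(E-2z)/2$. A single hop never connects two bond singlets, because it puts both fermions on the same sublattice. Taking the Schur complement gives

$$
R=\tfrac12J^{-1}(E-\hat V-\Sigma)J^{-1},\qquad
\Sigma_{ee'}=\langle s_e|HQ'(E-Q'HQ')^{-1}Q'H|s_{e'}\rangle . \tag{11}
$$

Here $Q'=Q-\sum_e|s_e\rangle\langle s_e|$, and the diagonal matrix $\hat V$ equals $V$ on the two terminal bonds and zero elsewhere. Note that $\Sigma\ge0$.

Let $j$ be a real function on the bonds, which we call a flux, and let $\tau\in\mathbb R^2$ be its values on the terminal bonds. Then

$$
(1-Cg'^2)\frac{|\tau|^2}{\gamma}\le\langle j,Rj\rangle\le\frac{|\tau|^2}{\gamma}+\frac E2\sum_{e\ \text{not terminal}}\frac{j_e^2}{J_e^2}. \tag{12}
$$

The upper bound follows from Eqs. (4) and (11). For the lower bound, minimizing over the other components of $j$ gives $\langle\tau,G_{\rm t}^{-1}\tau\rangle/2g^2$, where $G_{\rm t}$ is the terminal $2\times2$ block of $G$. Under $H_Q$, a terminal singlet couples to the other states only through the hop $g'$ from buffer to port. A Schur complement therefore gives $G_{\rm t}^{-1}\ge E-V-g'^2/(E-2z)$, which proves the bound.

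### Reduction to two levels

Suppose that for $\alpha=A,B$ we have real solutions of

$$
(\nabla^TM\nabla-\delta\Pi)f^\alpha=\gamma|\alpha\rangle . \tag{13}
$$

Define the $2\times2$ matrix $W_{\alpha'\alpha}=\gamma(\delta_{\alpha'\alpha}-f^\alpha_{\alpha'})$. Let $W_0$ be either $-\Omega\sigma_x$ or $-\Omega(1+\sigma_x)$. We claim that Eq. (5) holds, with $E'=E$ or $E'=E-\Omega$ respectively, provided that

$$
\|W-W_0\|\le C\sqrt\varepsilon\,\Omega,\qquad \|\Pi f^\alpha\|^2\le C\varepsilon,\qquad \gamma\le C\varepsilon,\qquad \Omega\le C\sqrt\varepsilon\,\gamma . \tag{14}
$$

Let $\Phi$ and $\iota$ map the basis of $\mathbb C^2$ to $\Lambda f^\alpha$ and $|\alpha\rangle$, respectively. Since $2V=\delta-\gamma$, Eqs. (3) and (13) give $(H-E)\Phi=\iota W$.

We also have $\|\Phi-\iota\|\le C\sqrt\varepsilon$. The interior part is bounded by Eq. (14), and the terminal part is $-W/\gamma=O(\sqrt\varepsilon)$. The unbound part is bounded by Eq. (10), because

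$$
\langle\nabla f^\alpha,M\nabla f^\alpha\rangle=\gamma f^\alpha_\alpha+\delta\|\Pi f^\alpha\|^2\le C\varepsilon .
$$

Consequently

$$
\|(H-E)\Phi-\Phi W_0\|=\|\iota(W-W_0)+(\iota-\Phi)W_0\|\le C\sqrt\varepsilon\,\Omega . \tag{15}
$$

Duhamel's formula gives $\|e^{-i(H-E)t}\Phi-\Phi e^{-iW_0t}\|\le C\sqrt\varepsilon\,\Omega t$. Replacing $\Phi$ by $\iota$ yields Eq. (5). It remains to verify Eq. (14) in each case.

### Arbitrary hoppings

Here $\delta<0$ and the network is connected, so $K=(\nabla^TM\nabla+|\delta|\Pi)^{-1}$ exists. The solutions of Eq. (13) are $f^\alpha=\gamma K|\alpha\rangle$. For a real source $q$ on the terminals, Thomson's principle [17] takes the form

$$
\langle q,Kq\rangle=\min\Big\{\langle j,Rj\rangle+\frac{\|\Pi\nabla^Tj\|^2}{|\delta|}\ :\ (1-\Pi)\nabla^Tj=q\Big\}. \tag{16}
$$

To check this, take $f=Kq$ and $j=M\nabla f$. Then $\Pi\nabla^Tj=-|\delta|\Pi f$, and the functional equals $\langle q,f\rangle$. Its first variation along an allowed change $j'$ is $2\langle\nabla^Tj',f\rangle-2\langle\Pi\nabla^Tj',f\rangle=0$. By convexity, $j$ is the minimizer.

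The constraint fixes $|\tau|=|q|$. The components of $\nabla^Tj$ sum to zero, so $\|\Pi\nabla^Tj\|^2\ge(q_A+q_B)^2/L$. With Eq. (12) this gives a lower bound on Eq. (16).

For an upper bound, let $j^\alpha$ be the average, over all interior sites $x$, of the unit flux along a shortest path joining $\alpha$ to $x$. Choose its sign so that $\nabla^Tj^\alpha$ is $1$ at $\alpha$ and $-1/L$ on every interior site. Apart from its terminal bond, each path uses at most two bonds $g'$ and $\ell$ network bonds. By convexity, the last term of Eq. (12) for $j=q_Aj^A+q_Bj^B$ is at most $C\rho|q|^2$.

The two bounds together give

$$
\langle q,Kq\rangle=\frac{|q|^2}{\gamma}+\frac{(q_A+q_B)^2}{|\delta|L}+O\Big(\frac{g'^2}{\gamma}+\rho\Big)|q|^2 . \tag{17}
$$

Since $W$ is $\gamma-\gamma^2K$ restricted to the terminals, and $\gamma^2/(|\delta|L)=\Omega$,

$$
W=-\Omega(1+\sigma_x)+O(\gamma g'^2+\gamma^2\rho).
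$$

The settings (4) and (6) give $\gamma g'^2=\gamma^2\rho=\sqrt\varepsilon\,\Omega$, which is the first condition in Eq. (14).

Next take $q=\gamma|\alpha\rangle$ and its minimizer $j$. By Eqs. (12), (16) and (17),

$$
|\delta|\,\|\Pi f^\alpha\|^2=\langle q,Kq\rangle-\langle j,Rj\rangle\le C\Omega=C\varepsilon|\delta| .
$$

Finally, $\gamma\le\varepsilon^2/L$ and $\Omega/\gamma=\sqrt{\varepsilon/L}$. This proves Result 1.

### Random hoppings

Label the sites $0,\dots,L+1$, with $A=0$ and $B=L+1$, and let bond $b$ join $b$ to $b+1$. The random bonds are $b=2,\dots,L-2$.

*Locality of the resistance.* Expand $\Sigma$ in Eq. (11) in powers of $1/E$. The result is a sum over walks of the two fermions, in which a walk of $n$ steps carries the factor $E^{1-n}$. Each step is a hop or a factor $V$. There are at most four choices per step, each of modulus at most one, so the series converges geometrically for $E>4$.

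The fermions cannot pass each other. A walk from bond $b$ to bond $b'\ne b$ therefore has at least $2|b-b'|$ steps and contains both factors $J_b$ and $J_{b'}$. These cancel the denominators in Eq. (11). Hence, even for the weak bonds,

$$
|R_{bb'}|\le Ce^{-c|b-b'|}\qquad(b\ne b'). \tag{18}
$$

Let $r_b=\sum_{b'}R_{bb'}$. Every walk in $\Sigma_{00}$ or $\Sigma_{LL}$ contains the factor $g'^2$, so

$$
\gamma r_0,\ \gamma r_L=1+O(g'^2+\gamma),\qquad |r_1|,\,|r_{L-1}|\le C/g'^2 . \tag{19}
$$

For $2\le b\le L-2$ we have $|r_b|\le C$. A short walk visits only nearby bonds, which gives two further properties:

1. Changing one random hopping $J_m$ changes $r_b$ by at most $Ce^{-c|b-m|}$.
2. The mean is $\mathbb E\,r_b=\bar r+(-1)^b\tilde r+O(e^{-c\min(b,L-b)})$.

Here $\bar r\pm\tilde r$ are the two mean row sums given by the same series on the infinite random chain. This defines $\bar r(E)$. It is continuous and bounded, and summing $R\ge(E-4)/2$ over a long chain shows that $\bar r\ge(E-4)/2$. Equation (8) therefore has a solution with $ck^2\le\delta\le Ck^2$. Then $\Omega$ is of order $\varepsilon k/L$, which gives Eq. (9).

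Put $(Dj)_x=j_{x-1}-j_x$ for $1\le x\le L$. The symmetric matrix $R-\mathrm{diag}(r)$ has zero row sums, and so

$$
R=\mathrm{diag}(r)+D^TYD,\qquad Y_{xy}=-\sum_{b<\min(x,y),\ b'\ge\max(x,y)}R_{bb'} . \tag{20}
$$

By Eq. (18), $|Y_{xy}|\le Ce^{-c|x-y|}$, and hence $\|Y\|\le C$.

*The flux equation.* Suppose that

$$
2j_b-j_{b-1}-j_{b+1}=\delta\,(Rj)_b,\qquad 1\le b\le L-1 . \tag{21}
$$

Define

$$
f_x=(Dj)_x/\delta\quad(1\le x\le L),\qquad f_0=f_1-(Rj)_0,\qquad f_{L+1}=f_L+(Rj)_L . \tag{22}
$$

Then $\nabla f=Rj$, and so $(\nabla^TM\nabla-\delta\Pi)f=-j_0|A\rangle+j_L|B\rangle$. Thus $f^A$ and $f^B$ are obtained by solving Eq. (21) with $(j_0,j_L)=(-\gamma,0)$ and $(0,\gamma)$, respectively.

*The local equation.* We first replace $R$ by $\mathrm{diag}(r)$ in Eq. (21). Let $u_b=(\cos kb,\sin kb)^T$ and $u_b^\perp=(-\sin kb,\cos kb)^T$. Define vectors $a_b$ by $j_{b-1}=u_{b-1}\cdot a_b$ and $j_b=u_b\cdot a_b$. By Eq. (8), the equation becomes

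$$
a_{b+1}=(1+X_b)a_b,\qquad X_b=-\frac{\delta\,(r_b-\bar r)}{\sin k}\,u_b^\perp u_b^T .
$$

By Eq. (19), $X_1$ and $X_{L-1}$ are $O(k/g'^2)=O(\sqrt\varepsilon)$. The other $X_b$ are $O(k)$. We show that their products $Z_n=(1+X_{n-1})\cdots(1+X_2)$ stay close to the identity, using Gordin's martingale decomposition [18].

Let $\mathbb E_m$ be the expectation conditioned on $J_2,\dots,J_m$, with $\mathbb E_1=\mathbb E$. Put $X_{b,m}=\mathbb E_mX_b-\mathbb E_{m-1}X_b$. In the following sums $b$ and $m$ run over the random bonds. Independence and property 1 give $\|X_{b,m}\|\le Cke^{-c|b-m|}$. The matrices $\Delta_m=\sum_bX_{b,m}$ are therefore martingale differences of size $O(k)$. Moreover,

$$
F_n:=\sum_{b<n}X_b-\sum_{m<n}\Delta_m=\sum_{b<n}\mathbb EX_b+\sum_{b<n\le m}X_{b,m}-\sum_{m<n\le b}X_{b,m}=O(k).
$$

The sum of means is $O(k)$ by property 2, because $(-1)^bu_b^\perp u_b^T$ contains only the frequencies $\pi$ and $\pi\pm2k$ and so has bounded partial sums.

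Since $X_n=\Delta_n+F_{n+1}-F_n$, the matrices $\tilde Z_n=(1+F_n)^{-1}Z_n$ obey

$$
\tilde Z_{n+1}=\big(1+\Delta_n+O(k^2)\big)\tilde Z_n,\qquad \tilde Z_2=1 .
$$

Compare them with the martingale $\hat Z_{n+1}=(1+\Delta_n)\hat Z_n$, $\hat Z_2=1$. In the Hilbert-Schmidt norm, orthogonality of the increments gives $\mathbb E\|\hat Z_{n+1}\|^2\le(1+Ck^2)\,\mathbb E\|\hat Z_n\|^2$. Hence

$$
\mathbb E\|\hat Z_{L-1}-1\|^2\le Ck^2L\le C\varepsilon^3 .
$$

By Doob's inequality, $\max_n\|\hat Z_n-1\|\le\sqrt\varepsilon$ with probability at least $1-C\varepsilon^2$. We work on this event from now on. There $\hat Z_n^{-1}\tilde Z_n$ is multiplied by $1+O(k^2)$ at each step, so it equals $1+O(k^2L)$. It follows that $a_b=(1+O(\sqrt\varepsilon))a_1$ for all $1\le b\le L$.

Our choice of $k$ gives $u_0=(1,0)^T$ and $u_L=(0,-1)^T$. The local equation thus has solutions $w$ and $v$ with $(w_0,w_L)=(1,0)$ and $(v_0,v_L)=(0,1)$. Their vectors $a_b$ lie within $O(\sqrt\varepsilon)$ of $(1,0)^T$ and $(0,-1)^T$, respectively. Since $(Dj)_x=(u_{x-1}-u_x)\cdot a_x$, all components of $Dw$ and $Dv$ are $O(k)$. At the ends, up to errors $O(k\sqrt\varepsilon)$,

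$$
(Dw)_1=(Dv)_L=0,\qquad (Dv)_1=-(Dw)_L=\sin k . \tag{23}
$$

*The nonlocal correction.* The Dirichlet Green's function of the local equation is $\Gamma_{bb'}=v_{\min(b,b')}w_{\max(b,b')}/v_1$, where the Wronskian $v_1=-(Dv)_1$ has modulus at least $ck$. Taking differences,

$$
(D\Gamma D^T)_{xy}=\delta_{xy}+\frac{(Dv)_{\min(x,y)}(Dw)_{\max(x,y)}}{v_1},
$$

so $\|D\Gamma D^T\|\le CkL$. By Eq. (20), the full equation (21) is

$$
j=j^{\rm loc}+\delta\,\Gamma D^TYDj ,
$$

with $j^{\rm loc}=-\gamma w$ for $f^A$ and $j^{\rm loc}=\gamma v$ for $f^B$. Apply $D$ to both sides. Since $\|\delta D\Gamma D^TY\|\le Ck^3L$ is small, a Neumann series determines $Dj$, and the equation then determines $j$. We obtain

$$
\|Dj\|\le C\gamma k\sqrt L,\qquad \|Dj-Dj^{\rm loc}\|\le C\gamma k^4L^{3/2}\le C\gamma k\sqrt\varepsilon . \tag{24}
$$

The first bound gives $\|\Pi f^\alpha\|^2\le C\gamma^2L/k^2=C\varepsilon$. It also shows that the term $D^TYDj$ contributes only $O(\gamma)$ to $f_0$ and $f_{L+1}$.

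Now $\gamma\le2\varepsilon^2/L$ and $g'^2=\varepsilon/\sqrt L$, while $\Omega/\gamma$ is of order $\sqrt{\varepsilon/L}$. Inserting Eqs. (19), (23) and (24) in Eq. (22) therefore gives

$$
f^A_A,\ f^B_B=1+O(\varepsilon/\sqrt L),\qquad f^A_B,\ f^B_A=\Omega/\gamma+O(\varepsilon/\sqrt L).
$$

Hence $W=-\Omega\sigma_x+O(\sqrt\varepsilon\,\Omega)$. All the conditions (14) hold, which proves Result 2.

### Lower bounds

We may assume $\beta>0$. Let $H_0$ be the restriction of $\nabla^T\kappa\nabla$ to the sites $2,\dots,N-1$, and absorb the remaining terms into $H_A$ and $H_B$. Then $0\le H_0\le4\kappa_+$. We call a quantity *negligible* if it is $O(N^{-p})$ for every $p$. Constants may now depend on the data of Result 3.

It suffices to find an operator $0\le\Theta\le1$ on these sites such that

$$
\Theta|2\rangle\ \text{ and }\ (1-\Theta)|N-1\rangle\ \text{ are negligible},\qquad \|[H_0,\Theta]\|\le CN^{-1-\beta}. \tag{25}
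$$

Indeed, extend $\Theta$ by $0$ on site $1$ and the left auxiliary sites, and by $1$ on site $N$ and the right auxiliary sites. Its commutators with $H_A(t)$ and $H_B(t)$ are negligible. Its expectation value must grow from $0$ to at least $1/2$, so $T\ge cN^{1+\beta}$.

*Energy filters.* Put $\lambda_0=N^{-2\beta}$. Let $\chi(\lambda)$ be smooth, vanish for $\lambda>2\lambda_*$, and satisfy $|\chi^{(p)}|\le C_p\lambda_*^{-p}$, where $\lambda_0\le\lambda_*\le4\kappa_+$. Write $\lambda=4\kappa_+\sin^2(\xi/2)$. The $p$-th derivative of $\chi$ in $\xi$ is then $O(\lambda_*^{-p/2})$, so its $n$-th Fourier coefficient is $O((N^\beta/n)^p)$.

Since $\cos n\xi$ is a polynomial of degree $n$ in $\lambda$, the filter $\chi$ agrees on $[0,4\kappa_+]$, up to a negligible error, with a polynomial of degree $n_0=\lceil N^{(1+\beta)/2}\rceil$. To this accuracy, $\chi(H_0)|x\rangle$ is supported within distance $n_0$ of $x$ and depends only on the bonds there.

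Let $0\le\chi_0\le1$ be such a filter with $\lambda_*=\lambda_0$, equal to $1$ on $[0,\lambda_0]$. Let $\theta_0(x)$ rise linearly from $0$ to $1$ across the middle third of the chain. For any $\phi$,

$$
|\langle\phi,[H_0,\theta_0]\phi\rangle|\le\frac CN\|\phi\|\,\|\nabla\phi\|\le\frac CN\|\phi\|\,\langle\phi,H_0\phi\rangle^{1/2}.
$$

Therefore

$$
\big\|\chi_0(H_0)[H_0,\theta_0]\chi_0(H_0)\big\|\le CN^{-1-\beta}. \tag{26}
$$

This limits the speed of the long waves. It remains to show that the shorter waves are blocked.

*The worst chain.* We use Bragg mirrors. We claim that there is $c_0\in(0,1)$ such that, for each $\lambda_*\in(0,4\kappa_+]$, some periodic sequence of conductances in $[\kappa_-,\kappa_+]$ has no spectrum in $[(1-c_0)\lambda_*,(1+c_0)\lambda_*]$.

At energy $\lambda>0$ the flux $j=\kappa\nabla f$ obeys $j_{b+1}+j_{b-1}=(2-\lambda/\kappa_b)j_b$. Consider a period made of $m$ bonds $\kappa$ and $n$ bonds $\kappa'\ne\kappa$. Write $2\cos k=2-\lambda/\kappa$ and $2\cos k'=2-\lambda/\kappa'$, with $k,k'\in(0,\pi)$. Half the trace of the transfer matrix over one period is

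$$
\cos(mk+nk')-\zeta\sin mk\,\sin nk',\qquad \zeta=\frac{1-\cos(k-k')}{\sin k\,\sin k'}>0 . \tag{27}
$$

If $mk$ and $nk'$ are close enough to $\pi/2$ modulo $2\pi$, this is less than $-1$, and $\lambda$ lies in a gap.

For small $\lambda_*$, take $\kappa=\kappa_-$ and $\kappa'=\kappa_+$. Let $m$ and $n$ be the integers nearest to $\pi/2k$ and $\pi/2k'$, evaluated at $\lambda_*$. As $\lambda\to0$, $\zeta$ tends to a positive constant. Throughout the required interval, $mk$ and $nk'$ equal $\pi/2+O(c_0+\sqrt{\lambda_*})$. This proves the claim for all $\lambda_*$ below some fixed $\lambda_1>0$.

For $\lambda_1\le\lambda_*\le4\kappa_-$, choose $\kappa,\kappa'>\kappa_-$ so that $k/\pi$ and $k'/\pi$ are irrational. Suitable $m$ and $n$ then exist. For $\lambda_*>4\kappa_-$, take the constant sequence $\kappa_-$. Every point of $[\lambda_1,4\kappa_+]$ thus lies in an open gap, and compactness gives a uniform $c_0$.

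Using a smooth partition of unity in $\log\lambda$, choose filters $\chi_0,\dots,\chi_S$ with $S=O(\log N)$ and $\sum_s\chi_s^2=1$ on $[0,4\kappa_+]$. Each $\chi_s$ with $s\ge1$ is supported in one of the intervals above. Divide the middle third of the chain into $S$ sections of nearly equal length, and fill section $s$ with the corresponding periodic sequence. The other bonds are arbitrary. For $s\ge1$, let $\theta_s$ be the step function at the midpoint of section $s$, and put

$$
\Theta=\sum_{s=0}^S\chi_s(H_0)\,\theta_s\,\chi_s(H_0).
$$

Then $0\le\Theta\le1$, and the end conditions in Eq. (25) follow from the locality of the filters.

For $s\ge1$, $[H_0,\theta_s]$ involves only the two sites at the midpoint of section $s$. The section is much longer than $n_0$. On these sites $\chi_s(H_0)$ therefore acts, up to a negligible error, as it does in the infinite periodic chain, where it vanishes. Only the term (26) remains in $[H_0,\Theta]$. This proves Result 3(a).

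*The random chain.* We use a localization estimate from Ref. [15] (Sec. 5, preceding Lemma 3). Consider a harmonic chain of $n$ sites with free ends. Its masses are independent and identically distributed, with a smooth density of compact support in $(0,\infty)$. Let $\psi^i$ be its normalized modes, in order of increasing frequency. Then, for $0<\alpha<1/2$,

$$
\mathbb E\sum_{i>n^{1-\alpha}}|\psi^i_x\psi^i_y|\le Ce^{-c|x-y|/n^{2\alpha}} . \tag{28}
$$

Let $D$ now map the $n=N-1$ bonds to the sites $2,\dots,N-1$, so that $H_0=D\kappa D^T$. The matrix $\kappa^{1/2}D^TD\kappa^{1/2}$ is the dynamical matrix of this harmonic chain, with masses $1/\kappa_b$. Its eigenvectors $\psi^i$ with eigenvalues $\mu_i>0$ give an orthonormal eigenbasis $\phi^i=D\kappa^{1/2}\psi^i/\sqrt{\mu_i}$ of $H_0$.

Fix $\alpha\in(\beta,1/2)$. The min-max principle gives $\mu_i\le C(i/n)^2$. For large $N$, every mode with $\mu_i>\lambda_0$ is thus covered by Eq. (28). By Markov's inequality and a union bound, with probability tending to one, $|\phi^i_x\phi^i_y|$ is negligible for all these modes and all $|x-y|\ge N/4$.

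Let $x_i$ be a site where $|\phi^i|$ is largest, so that $|\phi^i_{x_i}|\ge N^{-1/2}$. Then $\phi^i$ is negligible at distances $N/4$ or more from $x_i$. Put

$$
\Theta=\chi_0(H_0)\,\theta_0\,\chi_0(H_0)+\sum_i\big[1-\chi_0^2(\mu_i)\big]\,\theta_0(x_i)\,|\phi^i\rangle\langle\phi^i| .
$$

Again $0\le\Theta\le1$. The sum commutes with $H_0$, so Eq. (26) gives the commutator bound.

Only modes with $\mu_i>\lambda_0$ enter the sum. Those with $\theta_0(x_i)\ne0$ are negligible at site $2$, and those with $\theta_0(x_i)\ne1$ are negligible at site $N-1$. Together with the locality of $\chi_0(H_0)$, this gives the end conditions in Eq. (25) and proves Result 3(b).
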